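\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The threshold for expansion of the giant component\\ in percolated $(n,d,\lambda)$ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $d\ge3$, let $G$ be an $(n,d,\lambda)$ graph, and keep each edge independently with probability $p$. Ofek proved that for large $d$ and $p\ge5\lambda/d$ the giant component has edge expansion $\Omega(1/\log n)$. We prove this for all $d\ge3$, all $\lambda<d$ and all $p>(1+\sqrt{d-\lambda})^{-2}$. For Ramanujan graphs this is the entire supercritical range $p>\frac1{d-1}$, and there we determine the expansion up to an absolute constant factor. The Ramanujan bound is exactly the right hypothesis: for every $\lambda>2\sqrt{d-1}$ there are $(n,d,\lambda)$ graphs and values of $p$ for which the giant component has polynomially small expansion. For $\lambda/d$ bounded away from $1$, we show that the threshold above which expansion $\Omega(1/\log n)$ is guaranteed equals $\frac1{d-1}+\Theta\big((\lambda-2\sqrt{d-1})/d^3\big)$. The implied constant tends to $2$ when $\lambda-2\sqrt{d-1}\to\infty$ and $\lambda=o(d)$.
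\end{abstract}

\section{Introduction}

We ask how many edges of an algebraic expander can be deleted at random before its giant component stops expanding. An \emph{$(n,d,\lambda)$ graph} is a simple $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest, have absolute value at most $\lambda$. The degree $d\ge3$ is fixed and $n\to\infty$. By the Alon--Boppana bound we may assume $\lambda\ge2\sqrt{d-1}$, and graphs with $\lambda=2\sqrt{d-1}$ are called \emph{Ramanujan}. The \emph{edge expansion} of a graph $H$ is
\[
c_E(H)=\min_{0<|S|\le|H|/2}\frac{|\partial_HS|}{|S|},
\]
where $\partial_HS$ is the set of edges of $H$ leaving $S$. It is standard that an $(n,d,\lambda)$ graph has edge expansion at least $(d-\lambda)/2$.

Let $G_p$ be the random subgraph containing each edge of $G$ independently with probability $p$, and let $L_1$ be its largest component. For $p<\frac1{d-1}$, comparison with a branching process shows that there is no component of linear size. Once there is one, long pendant paths keep its edge expansion down to $O(1/\log n)$. The question is for which $p$ this order is attained.

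Alon, Benjamini and Stacey \cite{abs} showed that it is attained on any bounded degree expander when $p$ is close enough to $1$. Ofek \cite{ofek} proved that if $d$ is large, $\lambda<d/5$ and $p\ge5\lambda/d$, then with high probability $c_E(L_1)\ge\lambda/(61\log n)$. His condition requires $p$ to be of order at least $d^{-1/2}$, whereas for $\lambda=o(d)$ the giant component appears near $1/d$ \cite{fkm}. He posed this gap as an open problem.

Diskin and Krivelevich \cite{dk1} treated $p=(1+\e)/d$ for small $\e$, assuming $\lambda/d\le\e^4$. They showed that connected sets with at least $16\e^{-2}\ln n$ vertices expand by a constant factor. Even for Ramanujan graphs their hypothesis forces $\e=\Omega(d^{-1/8})$, so it does not reach the critical point for any fixed $d$. In \cite{dk2} they found the component sizes for all $p>\frac1{d-1}$, provided that sets of polylogarithmic size span hardly more edges than vertices. This can fail even when $\lambda=2\sqrt{d-1}+o(1)$, as an example of Kahale \cite{kahale} shows. Recent results for growing degree are in \cite{dkkm}.

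On infinite graphs with edge expansion $h$, the condition $p>1/(1+h)$ gives an infinite cluster, by an argument of Benjamini and Schramm \cite{bs}, and gives anchored expansion, by Pete's appendix to \cite{cp}. Its spectral form is $p>1/(1+d-\lambda)$, which again stays away from $\frac1{d-1}$. For infinite \emph{transitive} graphs the whole supercritical phase is covered by \cite{hh,derst}. Without symmetry there are obstructions. Krivelevich, Lubetzky and Sudakov \cite{kls} constructed regular expanders of large girth for which the second largest component of $G_p$ has polynomial size.

\subsection{Our results}

Write $u(p)=\ln\frac1{1-p}$.

\begin{thm}\label{thm:main}
Fix $d\ge3$, $2\sqrt{d-1}\le\lambda<d$ and $p_0<p<1$, where
\[
p_0=\big(1+\sqrt{d-\lambda}\,\big)^{-2}.
\]
Put $u=u(p)$, $u_0=u(p_0)$ and
\[
I^-=(d-\lambda)\big(\sqrt u-\sqrt{u_0}\big)^2,\qquad
I^+=(d-2)u-\ln\frac p{p_0}-\Big(\frac1{p_0}-1\Big)u_0 .
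\]
There is $\beta>0$ such that for every sequence of $(n,d,\lambda+o(1))$ graphs the following hold with high probability.
\begin{enumerate}
\item[(i)] $|L_1|\ge\beta n$, and all other components have at most $(1+o(1))\ln n/I^-$ vertices.
\item[(ii)] Every connected set $S\subset L_1$ with $2\ln n/I^-\le|S|\le|L_1|/2$ has $|\partial_{G_p}S|\ge\beta|S|$.
\item[(iii)] $\displaystyle\frac{I^--o(1)}{\ln n}\le c_E(L_1)\le\frac{I^++o(1)}{\ln n}$.
\end{enumerate}
\end{thm}

In the range of \cite{ofek} we have $I^-\ge3\lambda$. Moreover $I^-/I^+\to1$ when $\lambda/d\to0$ and $pd\to\infty$, so the leading constant is then asymptotically exact. For $\lambda=2\sqrt{d-1}$ we have $p_0=\frac1{d-1}$, and the gap left in \cite{ofek} closes completely.

\begin{corollary}\label{cor:ram}
Fix $d\ge3$ and $\frac1{d-1}<p<1$. For Ramanujan graphs, and more generally for $(n,d,2\sqrt{d-1}+o(1))$ graphs, with high probability
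\[
\frac{I}{47\ln n}\le c_E(L_1)\le\frac{I+o(1)}{\ln n},\qquad
I=(d-2)\ln\frac{d-2}{(d-1)(1-p)}-\ln\big((d-1)p\big).
\]
In particular, if $p=\frac{1+\e}{d-1}$ with $0<\e\le\frac12$, then $c_E(L_1)=\Theta(\e^2/\ln n)$ with absolute constants.
\end{corollary}

One might hope that $p>\frac1{d-1}$ also suffices for larger $\lambda$. It never does. Call $p$ \emph{good} for $(d,\lambda)$ if there is $c>0$ such that for every sequence of $(n,d,\lambda+o(1))$ graphs, with high probability $|L_1|\ge cn$ and $c_E(L_1)\ge c/\ln n$. Let $p_*(d,\lambda)$ be the infimum of those $p$ for which all of $(p,1)$ is good. Thus $\frac1{d-1}\le p_*\le p_0$.

\begin{thm}\label{thm:window}
Let $d\ge3$ and $2\sqrt{d-1}\le\lambda<d$, and put $\delta=\lambda-2\sqrt{d-1}$.
\begin{enumerate}
\item[(a)] There is an absolute constant $c>0$ with the following property. If $\frac1{d-1}<p<\frac1{d-1}+\frac{c\delta}{d^3}$, then for some sequence of $(n,d,\lambda)$ graphs, with high probability $L_1$ has linear size and $c_E(L_1)\le n^{-\Omega(1)}$.
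\item[(b)] If $\lambda\le(1-a)d$ with $a>0$, then $p_*(d,\lambda)\le\frac1{d-1}+\frac{C\delta}{d^3}$, where $C$ depends only on $a$.
\item[(c)] If $\delta\to\infty$ and $\lambda/d\to0$, then
\[
p_*(d,\lambda)=\frac1{d-1}+(2+o(1))\,\frac{\lambda-2\sqrt{d-1}}{d^3}.
\]
\end{enumerate}
\end{thm}

Part (c) applies, as $d\to\infty$, to the $(n,d,c\sqrt d)$ graphs of \cite{ofek} for every fixed $c>2$.

The main idea is to apply the eigenvalue bound to the function $x\mapsto\sqrt{\Pr[x\text{ is connected to }W]}$, where $W$ is a given set of vertices. The usual choice, the indicator of a set, only bounds the density of the worst subgraph. Our function sees the subgraphs that a cluster actually occupies. Its Dirichlet energy is controlled by the expected number of bridges in the cluster, and a connected graph has fewer bridges than vertices. This comparison produces $p_0$. Its error term controls the cycles of the cluster, which gives the upper bounds in Theorem \ref{thm:window}.

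\medskip
\textbf{Remarks:}
\begin{enumerate}
\item Applying Theorem \ref{thm:main}(ii) to balls shows that $L_1$ has diameter $O(\log n)$.
\item The proofs of Lemmas \ref{lem:flux} and \ref{lem:escape} need only a lower bound on the Dirichlet energy. They show that an infinite, connected, locally finite graph whose combinatorial Laplacian has spectrum in $[\gamma,\infty)$ has critical probability at most $(1+\sqrt\gamma)^{-2}$. Hence every infinite $d$-regular graph with spectral radius $2\sqrt{d-1}$ has critical probability $\frac1{d-1}$. Lyons and Peres \cite{lp} proved a related statement for random walk: on such a graph it rarely meets short cycles.
\end{enumerate}

\subsection{Notation}

Throughout, $q=d-1$ and $V=V(G)$. Edges of $G_p$ are \emph{open} and the others are \emph{closed}. We write $\Pr_p$ when the parameter needs to be shown. For $W\subset V$, the union of the components of $G_p$ meeting $W$ is $C_W$. The adjacency matrices of $G$ and of the induced graph $G[S]$ are $A$ and $A_S$. An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$ with all other parameters fixed.

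\subsection{Spectral gap and small sets}

Besides the bound on $c_E(G)$, we need just one consequence of the spectral gap.

\begin{lemma}\label{lem:small}
If $G$ is an $(n,d,\lambda)$ graph and $S\subset V$, then $\|A_S\|\le\lambda+d|S|/n$.
\end{lemma}

\begin{proof}
Splitting off the constant part of a function $f$ gives
\begin{equation}\label{eq:mix}
|\langle f,Af\rangle|\le\lambda\|f\|^2+\frac dn\Big(\sum_xf(x)\Big)^2 .
\end{equation}
If $f$ is supported on $S$, the last square is at most $|S|\,\|f\|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For $W\subset S\subset V$ and $x\in S$, let $\tau(x)$ be the probability that $x$ is connected to $W$ in $G_p[S]$. Define
\[
\chi=\sum_{x\in S}\tau(x),\qquad
\Phi=\Phi_p(W,S)=\sum_{x\in S,\ y\notin S,\ xy\in E(G)}\tau(x).
\]
So $\chi$ is the expected size of the cluster of $W$ inside $S$, and $\Phi$ is the expected number of edges of $G$ by which this cluster could leave $S$. Both increase with $p$. For a single vertex $W$, the quantity $p\Phi$ was introduced by Duminil-Copin and Tassion \cite{dct}.

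\subsection{Proof overview}

We first show that $\Phi$ is at least proportional to $|W|$ for every small set $S$. It follows that $C_W$ is exponentially unlikely to stay inside a prescribed small set. From this we deduce that components of intermediate size, and then connected sets with few boundary edges, are exponentially unlikely. Sets of linear size are treated separately.

The first step is the heart of the proof.

\begin{lemma}\label{lem:flux}
If $W\subset S$, $\|A_S\|\le\lambda<d$ and $p\ge(1+\sqrt{d-\lambda})^{-2}$, then $\Phi_p(W,S)\ge(d-\lambda)|W|$.
\end{lemma}

\begin{proof}
Let $e=xy$ be an edge of $G[S]$, and consider connections to $W$ in $G_p[S]-e$. Let $a_e$, $b_e$ and $c_e$ be the probabilities that only $x$, only $y$, and both ends are connected to $W$, respectively. Name the ends so that $a_e\ge b_e$. Then $\tau(x)=a_e+c_e+pb_e$ and $\tau(y)=b_e+c_e+pa_e$. With $t_e=c_e+(1+p)b_e$ we get
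\begin{equation}\label{eq:edge}
\tau(x)=t_e+(a_e-b_e),\quad \tau(y)=t_e+p(a_e-b_e),\quad
\sqrt{\tau(x)\tau(y)}\ge t_e+\sqrt p\,(a_e-b_e),
\end{equation}
the inequality being Cauchy--Schwarz. Hence
\[
\big(\sqrt{\tau(x)}-\sqrt{\tau(y)}\big)^2\le(1-\sqrt p)^2(a_e-b_e)\le(p^{-1/2}-1)^2\,p(a_e+b_e).
\]
Now $p(a_e+b_e)$ is the probability that $e$ is open and that deleting it cuts one of its ends off from $W$. Take a spanning forest of the cluster of $W$ in $G_p[S]$ with one vertex of $W$ in each tree. It contains all such edges, so $p\sum_e(a_e+b_e)\le\chi-|W|$.

Let $f=\sqrt\tau$ on $S$ and $f=0$ elsewhere. Then $\|f\|^2=\chi$, and
\[
(d-\lambda)\chi\le\langle f,(d-A)f\rangle=\sum_{xy\in E(G)}(f(x)-f(y))^2\le\Phi+(p^{-1/2}-1)^2(\chi-|W|).
\]
The assumption on $p$ says that $(p^{-1/2}-1)^2\le d-\lambda$, and the lemma follows.
\end{proof}

The remaining lemmas of this subsection are proved in Section \ref{sec:lemmas}. The first is the differential inequality of \cite{dct}, with a set as its source.

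\begin{lemma}\label{lem:escape}
Let $W\subset\Lambda\subsetneq V$, and suppose that $\Phi_s(W,S)\ge\kappa|W|$ whenever $W\subset S\subset\Lambda$. Then for $s<p<1$,
\[
\Pr\nolimits_p[C_W\subset\Lambda]\le\exp\big(-\kappa\,(u(p)-u(s))\,|W|\big).
\]
\end{lemma}

Say that a sequence of graphs has \emph{escape rate $J$ at $p_1$} if there is $\alpha>0$ such that for large $n$,
\[
\Pr\nolimits_{p_1}[C_W\subset\Lambda]\le e^{-J|W|}\qquad\text{whenever }W\subset\Lambda\text{ and }|\Lambda|\le\alpha n.
\]
In the next three statements, $G$ runs through a sequence of $(n,d,\lambda+o(1))$ graphs, with $\lambda<d$, that has escape rate $J>0$ at $p_1$.

\begin{lemma}\label{lem:gap}
Let $p_1<p_2<1$ and $0<I<J\big(\frac{u(p_2)}{u(p_1)}-1\big)$. There are constants $k_0$ and $\alpha_1>0$ such that
\[
\Pr\nolimits_p[\,|C_W|=k\,]\le e^{-Ik}
\]
for all $p\ge p_2$, all $W\subset V$ and all $k_0\le k\le\alpha_1n$.
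\end{lemma}

\begin{lemma}\label{lem:cuts}
Let $p_1<p<1$ and $a>0$. There is $\beta>0$ such that w.h.p.\ the following holds for all $X\subset V$. If each of $X$ and $V\setminus X$ contains at least $an$ vertices that lie in components of size at least $an$, then $|\partial_{G_p}X|\ge\beta n$.
\end{lemma}

Together they turn an escape rate into expansion.

\begin{prop}\label{prop:crit}
Let $p_1<p<1$ and $0<I<J\big(\frac{u(p)}{u(p_1)}-1\big)$. There is $\beta>0$ such that w.h.p.\ $|L_1|\ge\beta n$, all other components have fewer than $\ln n/I$ vertices, and every connected $S\subset L_1$ with $\ln n/I\le|S|\le|L_1|/2$ has $|\partial_{G_p}S|\ge\beta|S|$. Consequently, w.h.p.\ $c_E(L_1)\ge I/\ln n$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:gap} with $p_2=p$ and some $I'>I$. We compare a set having few open boundary edges with one having none, as in Pete's appendix to \cite{cp}. The probability that a given set $S$ is connected in $G_p$ and has exactly $j$ open boundary edges equals
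\[
\binom{|\partial_GS|}{j}\Big(\frac p{1-p}\Big)^j\Pr[S\text{ is a component}].
\]
So for $k_0\le k\le\alpha_1n$, the expected number of connected $k$-sets with at most $\beta k$ open boundary edges is at most
\[
ne^{-I'k}\sum_{j\le\beta k}\binom{dk}{j}\Big(\frac p{1-p}\Big)^j\le ne^{-(I+I')k/2},
\]
provided $\beta$ is small. The sum over $k\ge\ln n/I$ is $o(1)$. Thus w.h.p.\ every connected $S$ with $\ln n/I\le|S|\le\alpha_1n$ has more than $\beta|S|$ open boundary edges. In particular, no component has its size in this range.

By Lemma \ref{lem:gap} with $|W|=\lceil\sqrt n\rceil$, w.h.p.\ $|C_W|>\alpha_1n$. Some component then has $\Omega(\sqrt n)$ vertices, and hence more than $\alpha_1n$. Now apply Lemma \ref{lem:cuts} with $a=\alpha_1$. It shows that there is only one such component. After decreasing $\beta$, it also gives the required bound for $S\subset L_1$ with $\alpha_1n<|S|\le|L_1|/2$.

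Finally, the minimum defining $c_E(L_1)$ is attained by a connected set, and a connected subset of $L_1$ with fewer than $\ln n/I$ vertices has at least one open boundary edge.
\end{proof}

The upper bound comes from sets attached to $L_1$ by a single edge.

\begin{lemma}\label{lem:pendant}
In the setting of Theorem \ref{thm:main}, let $I>I^+$. W.h.p.\ $L_1$ contains a set of $\lfloor\ln n/I\rfloor$ vertices with exactly one open boundary edge.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda'>\lambda$ so close to $\lambda$ that $p_0'=(1+\sqrt{d-\lambda'})^{-2}<p$, and put $u_0'=u(p_0')$. By Lemma \ref{lem:small}, $\|A_S\|\le\lambda'$ whenever $|S|\le\frac{\lambda'-\lambda}{2d}n$ and $n$ is large. Lemmas \ref{lem:flux} and \ref{lem:escape} give escape rate $J=(d-\lambda')(u(p_1)-u_0')$ at every $p_1>p_0'$. Choose $p_1$ with $u(p_1)=\sqrt{uu_0'}$. Then
\[
J\Big(\frac u{u(p_1)}-1\Big)=(d-\lambda')\Big(\sqrt u-\sqrt{u_0'}\Big)^2,
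\]
which tends to $I^-$ as $\lambda'\downarrow\lambda$. Proposition \ref{prop:crit} gives (i), (ii) and the lower bound in (iii). Lemma \ref{lem:pendant} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ram}]
Here $d-\lambda=(\sqrt q-1)^2$, $p_0=1/q$ and $I^+=I$. As a function of $u$, the quantity $I$ vanishes at $u_0$ and has the increasing derivative $q-1/p=q(1-p_0/p)$. Convexity of $u(\cdot)$ gives $p_0/p\ge u_0/u$. Therefore
\[
I\le\frac{q(u-u_0)^2}{u}\le4q\big(\sqrt u-\sqrt{u_0}\big)^2=\frac{4I^-}{(1-q^{-1/2})^2}<47I^- .
\]
The last assertion follows from $I=\int_{1/q}^p\frac{qs-1}{s(1-s)}\,ds$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:escape}, \ref{lem:gap}, \ref{lem:cuts} and \ref{lem:pendant}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:escape}]
Let $\mathcal S$ be the set of vertices of $\Lambda$ that are not connected to $V\setminus\Lambda$, and let $g(p)=\Pr_p[C_W\subset\Lambda]=\Pr_p[W\subset\mathcal S]$. The event $\mathcal S=S$ does not depend on the edges inside $S$. When $\mathcal S=S\supset W$, the closed pivotal edges for $C_W\subset\Lambda$ are the edges leaving $S$ whose inner end is connected to $W$ in $G_p[S]$. By Russo's formula, for $p\ge s$,
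\[
-g'(p)=\frac1{1-p}\sum_{W\subset S\subset\Lambda}\Pr\nolimits_p[\mathcal S=S]\,\Phi_p(W,S)\ge\frac{\kappa|W|}{1-p}\,g(p).
\]
Integrate from $s$ to $p$.
\end{proof}

The next proof adapts an argument of \cite{hutch} and \cite[Section 2]{derst}, where one counts the edges between a finite cluster and the infinite ones. Components of large constant size take the place of the infinite clusters.

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Write $u_i=u(p_i)$. Realize $G_p$ as the union of independent graphs $G_{p_1}$ and $G_\eta$, where $1-\eta=\frac{1-p}{1-p_1}\le e^{-(u_2-u_1)}$. Let $M$ be a large constant and put $\alpha_1=\alpha d^{-M-1}$. Call a component \emph{large} if it has at least $M$ vertices.

For a set $X$ of size $k\le\alpha_1n$, let $\Psi(X)$ be the number of edges of $G$ from $X$ to large components of $G_{p_1}-X$. If none of these edges is in $G_{p_1}$, then the $G_{p_1}$-cluster of $X$ stays within distance $M$ of $X$. That neighborhood has at most $\alpha n$ vertices, so $\E e^{-u_1\Psi(X)}\le e^{-Jk}$. By Markov's inequality,
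\[
\Pr[\Psi(X)\ge t]\ge\tfrac12,\qquad\text{where }t=\lfloor(Jk-1)/u_1\rfloor .
\]
The event $C_W=X$, taken in $G_p$, depends only on edges meeting $X$. It is therefore independent of $\Psi(X)$, and
\begin{equation}\label{eq:touch}
\Pr[\,|C_W|=k\,]\le2\Pr[\,|C_W|=k,\ \Psi(C_W)\ge t\,].
\end{equation}

To bound the right side, reveal $G_{p_1}$ and grow $C_W$ as follows. Start from the components of $G_{p_1}$ that meet $W$. While some unqueried edge leaves the current set, query whether it is in $G_\eta$. If it is, add the $G_{p_1}$-component of its outer end. Call the query large if that component is large. Each large query succeeds with probability $\eta$ given the past.

On the event on the right of \eqref{eq:touch}, the components of $G_{p_1}-C_W$ are components of $G_{p_1}$, and all edges leaving $C_W$ are queried. So there are at least $t$ large queries. At most $k/M$ of them succeed, since each success adds at least $M$ vertices. Thus
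\[
\Pr[\,|C_W|=k\,]\le2\Pr[\mathrm{Bin}(t,\eta)\le k/M]\le2\sum_{j\le k/M}\binom tje^{-(u_2-u_1)(t-j)} .
\]
Since $(u_2-u_1)J/u_1>I$, this is at most $e^{-Ik}$ when $M$ and $k_0$ are large enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cuts}]
We use the sprinkling method of \cite{aks,abs}; compare also \cite{kls}. Apply Lemma \ref{lem:gap} with $p_2=(p_1+p)/2$ and any admissible $I$. Choose $M_0\ge k_0$ with $\sum_{k\ge M_0}e^{-Ik}\le a/10$. Write $G_p$ as a union of independent graphs $G_{p'}$ and $G_\eta$, with $p'\ge p_2$ and $0<\eta\le a/(10dM_0)$. Let $M\ge M_0$ be a constant to be chosen below.

Call a vertex \emph{late} if its component has fewer than $M$ vertices in $G_{p'}$ and at least $M$ in $G_p$. The $G_{p'}$-component of a late vertex either has size in $[M_0,M)$, or is smaller and meets an edge of $G_\eta$. So each vertex is late with probability at most $a/5$. Lateness is determined within distance $M$, and Chebyshev's inequality shows that w.h.p.\ at most $an/4$ vertices are late.

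Condition on $G_{p'}$. Partition each of its components of size at least $M$ into connected \emph{pieces} with sizes in $[M,dM]$. This can be done by repeatedly cutting a minimal branch of size at least $M$ from a rooted spanning tree, and adding any final remainder to the last piece.

Let $U,U'$ be disjoint unions of pieces, each of size at least $an/2$. For large $n$ we have $c_E(G)\ge h:=(d-\lambda)/3$. By Menger's theorem, $G$ contains at least $han/2$ edge-disjoint paths from $U$ to $U'$. Since $G$ has $dn/2$ edges, at least $han/4$ of them have length at most $\ell=2d/(ha)$. Put $b=\eta^\ell ha/8$. By the Chernoff bound, at least $bn$ of these paths lie in $G_\eta$, except with probability $e^{-bn/4}$. There are at most $3^{n/M}$ pairs $(U,U')$. So for large $M$, w.h.p.\ this holds for all pairs.

Let $\beta=\min\{b,a/(4dM)\}$, and suppose that $X$ is as in the statement but $|\partial_{G_p}X|<\beta n$. The pieces that meet both $X$ and its complement cover at most $\beta n\cdot dM\le an/4$ vertices. After discarding these and the late vertices, each side still contains a union of pieces of size at least $an/2$. These two unions are joined by at least $bn$ edge-disjoint open paths, a contradiction.
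\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pendant}]
We have already proved Theorem \ref{thm:main}(i), and that there is a positive escape rate at every parameter above $p_0$. Let $k=\lfloor\ln n/I\rfloor$. Choose $s\in(p_0,p)$ so close to $p_0$ that
\[
I_s:=(d-2)u-\ln(p/s)-(1/s-1)u(s)<I .
\]

We first bound $\Pr_p[|C_v|=k]$ from below. Let $W\ni v$ be a connected set in $G$ of large constant size. By Lemma \ref{lem:gap}, $\Pr_s[|C_W|\ge k]\ge1/2$. Opening a spanning tree of $W$ and using Harris's inequality, we see that $\Pr_s[|C_v|\ge k]$ is bounded away from $0$, uniformly in $v$.

Explore $C_v$ by querying edges that leave the set found so far, and stop once $k$ vertices have been found. The number $T$ of queries is then the waiting time for $k-1$ successes. Hence, with $\Pr_s$-probability bounded away from $0$, we find $k$ vertices and $T=k/s+o(k)$. Passing from $\Pr_s$ to $\Pr_p$ multiplies the probability of each such run by $(p/s)^{k-1}\big(\frac{1-p}{1-s}\big)^{T-k+1}$. A degree count shows that at most $qk+1-T$ unqueried edges leave the set found. Requiring them to be closed gives
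\[
\Pr\nolimits_p[\,|C_v|=k\,]\ge e^{-(I_s+o(1))k}.
\]
So the expected number of components of size $k$ is $n^{\Omega(1)}$.

Put $m=\lceil\ln^2n\rceil$. Call a $k$-set $X$ \emph{pendant} if $G_p[X]$ is connected, exactly one open edge leaves $X$, and this edge ends in a component of $G_p-X$ with at least $m$ vertices. Let $Z$ be the number of pendant sets. If no neighbor of $X$ in $G$ lies in such a component, then $k\le|C_X|\le k+dkm$. This has probability $o(1)$ by Lemma \ref{lem:gap}. Conditioning on $G_p-X$, we get
\[
\Pr[X\text{ is pendant}]\ge(1-o(1))\,\frac p{1-p}\,\Pr[X\text{ is a component}],
\]
and therefore $\E Z\ge n^{\Omega(1)}$.

Distinct pendant sets are disjoint, because they are sides of bridges, have the same size $k$, and lie in components with more than $2k$ vertices. Changing the state of one edge $e$ destroys $O(m)$ of them. Indeed, at most two contain an end of $e$, and any other one that is destroyed is left in a component of size less than $k+m$ containing an end of $e$. Also, a given pendant set can be destroyed by changing only one of at most $dk+m$ edges. The Efron--Stein inequality now gives $\operatorname{Var}Z=O(m^2)\,\E Z$. So w.h.p.\ a pendant set exists, and by Theorem \ref{thm:main}(i) it lies in $L_1$.
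\end{proof}

\section{Proof of Theorem \ref{thm:window}}

\subsection{Proof overview}

For the upper bounds we again estimate $\Phi$. An exact count shows that above $1/q$ the only loss comes from open cycles. The slack in \eqref{eq:edge} bounds their weight in terms of $\delta$. For the lower bounds we enclose a supercritical tree in a layer that is made subcritical by triangles, and plant copies of the result in a nearly Ramanujan graph.

In the next three lemmas we assume that $\|A_S\|\le\lambda$ and $1/q\le p<1/\lambda$. We fix $r=r(p,\lambda)$ with $\sum_{L>r}(L+1)(p\lambda)^L\le\frac12$, and assume that the vertices of $W\subset S$ are at pairwise distance greater than $r$.

Let $\tau_F(z)$ be the probability that $z$ is connected to $W$ in $G_p[S\setminus F]$. Define
\[
Y_L=p^L\sum_{(Z,z)}\tau_{Z\setminus\{z\}}(z),\qquad Y=\sum_{L\ge3}(L+1)Y_L .
\]
The first sum is over cycles $Z$ of length $L$ in $G[S]$ and vertices $z\in Z$ such that $Z\setminus\{z\}$ avoids $W$. In the notation of Lemma \ref{lem:flux}, let $m_e=b_e+c_e$. This is the smaller of the two probabilities that an end of $e$ is connected to $W$ in $G_p[S]-e$. Put $m=\sum_em_e$.

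\begin{lemma}\label{lem:count}
$p\Phi\ge(qp-1)\chi+\frac12|W|-(1+p)Y$.
\end{lemma}

\begin{lemma}\label{lem:slack}
With $\theta=\frac{2\sqrt p}{1+p}$, we have $2(1-\theta)m\le\delta\chi+\Phi$.
\end{lemma}

\begin{lemma}\label{lem:cycles}
Suppose that $pd\le3/2$. Then:
\begin{enumerate}
\item[(i)] $Y_L\le d\lambda^{L-2}p^L\chi$ for all $L\ge3$.
\item[(ii)] If $p\lambda\le1/4$, then $Y\le C_0p^2m$, where $C_0$ is an absolute constant.
\item[(iii)] For $0<\eta<1$, we have $Y_3\le p^2m/(1-\eta)+p^3\lambda^2\chi/\eta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (b) and of the upper bound in (c)]
By Lemma \ref{lem:small}, after increasing $\lambda$ by an arbitrarily small amount, we may assume that $\|A_S\|\le\lambda$ for all $|S|\le\alpha n$. Suppose that for all such $S$ and all $W$ as above,
\begin{equation}\label{eq:goal}
(1+p)Y\le(qp-1)\chi+\Phi .
\end{equation}
Then Lemma \ref{lem:count} gives $\Phi\ge|W|/4$. Every set of vertices contains a subset with pairwise distances greater than $r$ and relative size at least $d^{-r-1}$. Applying Lemma \ref{lem:escape} to this subset gives a positive escape rate at every $p_1>p$. By Proposition \ref{prop:crit}, $p_*\le p$. It remains to verify \eqref{eq:goal}.

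For (b), let $qp=1+K\delta/d^2$, where $K$ is large in terms of $a$. First let $d$ be large in terms of $K$ and $a$, so that $pd\le3/2$, $p\lambda\le1-a/2$ and $\theta\le1/2$. If $\lambda\le d/6$, then Lemmas \ref{lem:slack} and \ref{lem:cycles}(ii) give $Y\le C_0p^2(\delta\chi+\Phi)$. If $\lambda>d/6$, then $\delta\ge d/7$, and Lemma \ref{lem:cycles}(i) gives $Y=O_a(\chi/d)=O_a(\delta\chi/d^2)$. These constants do not depend on $K$, so \eqref{eq:goal} holds in both cases. For the remaining, boundedly many, values of $d$ we use Theorem \ref{thm:main}:
\[
p_*-\frac1q\le p_0-\frac1q\le2\big(\sqrt q-1-\sqrt{d-\lambda}\big)\le\frac{2\delta}{\sqrt q-1}.
\]

For (c), fix $K>2$, let $qp=1+K\delta/d^2$, and fix $\eta$ with $2/(1-\eta)<K$. Now $pd\to1$, $\theta\to0$ and $p\lambda\to0$. Also $\lambda^2\le2\delta^2+8d=o(d\delta)$. Use Lemma \ref{lem:cycles}(iii) and Lemma \ref{lem:slack} for $L=3$, and Lemma \ref{lem:cycles}(i) for $L\ge4$. This gives
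\[
Y\le\frac{2p^2(\delta\chi+\Phi)}{(1-\eta)(1-\theta)}+O_\eta\Big(\frac{\lambda^2}{d^3}\Big)\chi
=\Big(\frac2{1-\eta}+o(1)\Big)\frac{\delta}{d^2}\,\chi+o(1)\Phi,
\]
so \eqref{eq:goal} eventually holds.
\end{proof}

We turn to the examples. A \emph{trap of height $\ell$} is a finite connected rooted graph with maximum degree at most $d$. It consists of a $q$-ary tree of depth $\ell$ and a further part, the \emph{layer}, attached only at depth $\ell$. Its non-root vertices of degree less than $d$ are its \emph{exits}; we require that there is at least one. A \emph{gadget} consists of two copies of a trap with an edge between their roots. The \emph{completion} of a gadget is the $d$-regular graph obtained by supplying each missing edge at an exit and continuing it with an infinite $q$-ary tree.

Say that $(p,\lambda)$ \emph{admits traps} if there is $\lambda_1<\lambda$ and a sequence of traps, of height $\ell=1,2,\dots$ and diameter $O(\ell)$, such that:
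\begin{enumerate}
\item[(T1)] the completion of the gadget carries a positive function $f$ with $Af\le\lambda_1f$;
\item[(T2)] under $p$-percolation on the trap, the probability that the root is connected to an exit tends to $0$ as $\ell\to\infty$.
\end{enumerate}

\begin{lemma}\label{lem:traps}
Let $p=(1+\e)/q$ with $\e>0$. There is an absolute constant $c>0$ such that $(p,\lambda)$ admits traps whenever $\e<c\delta/d^2$. If $\delta\to\infty$ and $\lambda/d\to0$, then $c$ can be replaced by $2-o(1)$.
\end{lemma}

\begin{lemma}\label{lem:plant}
Let $p>1/q$ and $\lambda>2\sqrt q$, and suppose that $(p,\lambda)$ admits traps. Then for some sequence of $(n,d,\lambda)$ graphs, w.h.p.\ $L_1$ has linear size and $c_E(L_1)\le n^{-\Omega(1)}$.
\end{lemma}

These two lemmas give (a) and the lower bound in (c).

\subsection{Proofs of Lemmas \ref{lem:count}, \ref{lem:slack} and \ref{lem:cycles}}

Counting the edges at the vertices of $S$ gives
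\begin{equation}\label{eq:degree}
d\chi-\Phi=\sum_{xy\in E(G[S])}(\tau(x)+\tau(y))=\sum_e\big((1+p)(a_e+b_e)+2c_e\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $H$ be the cluster of $W$ in $G_p[S]$, with $W$ contracted to one vertex and parallel edges kept. Let $b$ be the expected number of bridges of $H$, $\nu$ the expected number of its other edges, and $\xi$ the expected dimension of its cycle space. Then
\[
b=p\sum_e(a_e+b_e),\qquad \nu=p\sum_ec_e,\qquad b+\nu=\chi-|W|+\xi .
\]
Multiplying \eqref{eq:degree} by $p$ and eliminating $b$ yields
\[
p\Phi=(qp-1)\chi+(1+p)|W|-(1-p)\nu-(1+p)\xi .
\]
It therefore suffices to show that $\nu+\xi\le|W|/2+Y$.

Every edge that is not a bridge lies on a cycle, and the cycles span the cycle space. So $\nu+\xi$ is at most the expected sum of $L+1$ over the cycles of $H$, where $L$ is the length. A cycle of $H$ comes either from an open path between two distinct vertices of $W$, or from an open cycle $Z$ of the cluster with at most one vertex in $W$. The paths contribute at most
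\[
\sum_{L>r}(L+1)p^L\langle 1_W,A_S^L1_W\rangle\le|W|/2 .
\]
For a cycle $Z$ of the second kind there is $z\in Z$ such that $Z\setminus\{z\}$ avoids $W$, and $z$ is connected to $W$ off $Z\setminus\{z\}$. That connection uses no edge of $Z$, so these cycles contribute at most $Y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slack}]
By \eqref{eq:edge}, every edge $e=xy$ of $G[S]$ satisfies
\[
2\sqrt{\tau(x)\tau(y)}\ge\theta(\tau(x)+\tau(y))+2(1-\theta)t_e ,
\]
and $t_e\ge m_e$. Summing over $e$ and using \eqref{eq:degree}, we get
\[
\lambda\chi\ge\langle\sqrt\tau,A_S\sqrt\tau\rangle\ge\theta(d\chi-\Phi)+2(1-\theta)m .
\]
Finally, $\theta\le1$, and $\theta d\ge2\sqrt q$ because $p\ge1/q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cycles}]
The columns of $A_S$ have norm at most $\sqrt d$. So for $i\ge2$, every entry of $A_S^i$ is at most $d\lambda^{i-2}$. Part (i) follows, since at most $(A_S^L)_{zz}$ cycles of length $L$ pass through $z$.

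(ii) Let $y\in S\setminus(F\cup W)$, and let $N$ be the number of neighbors of $y$ that are connected to $W$ in $G_p[S\setminus(F\cup\{y\})]$. Since $pN\le3/2$,
\[
\tau_F(y)=\E[1-(1-p)^N]\ge\frac p2\,\E N=\frac p2\sum_{z\sim y,\ z\in S\setminus F}\tau_{F\cup\{y\}}(z).
\]
Iterating $i$ times, starting from $F=\{x\}$, gives
\begin{equation}\label{eq:paths}
\sum_\pi p^i\,\tau_{(\pi\setminus\{z\})\cup\{x\}}(z)\le2^i\,\tau_{\{x\}}(y).
\end{equation}
Here $\pi$ ranges over the paths of length $i$ in $S\setminus\{x\}$ that start at $y$ and avoid $W$ except possibly at their last vertex $z$.

For each pair $(Z,z)$ in the definition of $Y_L$, choose an edge $e$ of $Z$ opposite to $z$. By this we mean that the two arcs of $Z-e$ starting at $z$ have lengths differing by at most one. Fix $e=xy$ with $x,y\notin W$, named as in Lemma \ref{lem:flux}, so that $\tau_{\{x\}}(y)\le m_e$. Fix also the lengths $i,j\ge1$ of the arcs ending at $y$ and $x$ respectively, so that $L=i+j+1$.

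Given the first arc, there are at most $(A_S^j)_{zx}$ choices for the second. Moreover $p^j(A_S^j)_{zx}\le24p\,4^{-j}$; for $j=1$ this uses that $G$ is simple. By \eqref{eq:paths}, the pairs with these $e,i,j$ contribute to $Y_L$ at most
\[
p\cdot24p\,4^{-j}\cdot2^im_e\le48p^2\,2^{-j}m_e .
\]
Multiply by $L+1\le2j+3$ and sum over $e$, $j$ and $i\in\{j-1,j,j+1\}$.

(iii) Call an edge \emph{heavy} if its ends have more than $\eta d$ common neighbors in $S$. Since $\sum_y(A_S^2)_{xy}^2=(A_S^4)_{xx}\le d\lambda^2$, each vertex meets at most $\lambda^2/(\eta^2d)$ heavy edges. So each $z$ lies in at most $\lambda^2/\eta^2$ triangles whose opposite edge is heavy. These contribute at most $p^3\lambda^2\chi/\eta^2$ to $Y_3$.

Now let $e=xy$ be an edge that is not heavy, with $x,y\notin W$. Let $N\le\eta d$ be the number of common neighbors of $x$ and $y$ that are connected to $W$ in $G_p[S\setminus\{x,y\}]$. The triangles with opposite edge $e$ contribute $p^3\E N$, while $m_e\ge\E[1-(1-p)^N]\ge(1-\eta)p\,\E N$.
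\end{proof}

\subsection{Proofs of Lemmas \ref{lem:traps} and \ref{lem:plant}}

The idea of enclosing a supercritical region in a subcritical one comes from \cite{kls}. Our task is to do so while raising the eigenvalue as little as possible.

\begin{proof}[Proof of Lemma \ref{lem:traps}]
We may assume $\e\le1/2$. In both constructions below, the layer consists of trees with extra edges between siblings. The descendants of a vertex are therefore attached to the rest of the trap only through that vertex. As a result, percolation down the layer is a branching process. We run it for $K\ell$ generations, and the exits form the last generation. If its mean is at most $\mu<1$, the root reaches an exit with probability at most $q^{\ell+1}\mu^{K\ell}$. This gives (T2) for a large constant $K$.

\medskip\noindent\emph{Case 1: $\delta\ge8$.}
Let $k$ be the largest even integer with $k<\delta$ and $k\le q/3$. Then $k\ge\delta/12$, and $k=(1-o(1))\delta$ when $\delta\to\infty$ and $\lambda=o(d)$. From depth $\ell+1$ on, put a $k$-regular graph on every set of siblings, and give each of these vertices $q-k$ children. Stop at depth $\ell+1+K\ell$.

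Let $\rho=\sqrt{q-k}$ and $f(v)=\rho^{-\mathrm{depth}(v)}$. At a vertex with sibling edges, $Af/f=2\rho+k$. At any other vertex of the completion, $Af/f\le\rho+q/\rho\le2\rho+k$. So (T1) holds with $\lambda_1=2\rho+k<\lambda$.

A child is connected to its parent either directly, or through a path of $i\ge1$ sibling edges followed by one more edge. So the mean of the branching process is at most
\[
\mu=(q-k)\Big(p+(1-p)\sum_{i\ge1}k(k-1)^{i-1}p^{i+1}\Big)=\frac{(q-k)p\,(1+p-kp^2)}{1+p-kp}.
\]
The inequality $\mu<1$ is equivalent to
\[
\e\,(1+p-kp^2)<kp^2(2-kp).
\]
Since $kp\le1/2$, it holds for $\e<\frac34k/q^2$. When $\delta\to\infty$ and $\lambda=o(d)$, it holds for $\e<(2-o(1))\delta/d^2$.

\medskip\noindent\emph{Case 2: $\delta<8$.}
Now the triangles must be spread thinly. Put $\delta'=\min\{\delta,1\}\ge\delta/8$. Consider the numbers $tq^{-j-1}$ with integers $j\ge0$ and $1\le t\le q/2$. The largest is at least $1/3$, and consecutive ones have ratio at most $3$. So we can choose $j$ and $t$ with
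\[
w:=tq^{-j-1}\in[\delta'/21,\ \delta'/7].
\]
A \emph{block} consists of a descending path $v_0,\dots,v_j$ in which each $v_i$ has $q$ children, one of them being $v_{i+1}$ if $i<j$. In addition, $t$ disjoint pairs of children of $v_j$ are joined by an edge, and each paired vertex gets $q-1$ children. The childless vertices of the block are its \emph{terminals}. Root a block at each vertex of depth $\ell$, then at each new terminal, and continue for $K\ell$ rounds.

Let $f=1$ at the two roots of the gadget, and $f(v)=f(\text{parent of }v)/(\sqrt q-x_v)$ elsewhere. We take $x_v=x:=1-q^{-1/2}$ at paired vertices, $x_v=x_i$ at $v_i$ for $1\le i\le j$, and $x_v=0$ otherwise, where
\[
x_j=2t\Big(\frac1{\sqrt q-x}-\frac1{\sqrt q}\Big),\qquad
x_i=\frac1{\sqrt q-x_{i+1}}-\frac1{\sqrt q}\quad(0\le i<j).
\]
The reciprocals $y_i=1/x_i$ satisfy
\[
y_j=\frac q{2t}\Big(1+\frac1{q-\sqrt q}\Big)>1,\qquad y_i=qy_{i+1}-\sqrt q .
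\]
The fixed point $\sqrt q/(q-1)$ of this recursion is at most $\frac23y_j$ for every $q\ge2$. Hence $y_i\ge\max\{y_j,\,q^{j-i}y_j/3\}$. It follows that $f$ is positive and that $x_0\le6w$. By construction, $Af/f=2\sqrt q+x_0$ at the root of a block, and $Af/f\le2\sqrt q$ everywhere else. So (T1) holds with $\lambda_1=2\sqrt q+6w<\lambda$.

The expected number of terminals connected to $v_0$ within a block is
\[
\mu(p)=\sum_{i=0}^{j-1}(q-1)p^{i+1}+p^{j+1}\big(q-2t+2t(q-1)p(1+p-p^2)\big).
\]
At $p=1/q$ this equals $1-2w(2q^{-2}-q^{-3})\le1-3w/q^2$. Number the terms $0,\dots,j$. Term $i$ is at most $q^{-i}$ at $p=1/q$, and it grows by a factor of at most $(1+\e)^{i+3}$ when $p$ increases to $(1+\e)/q$. Thus
\[
\mu(p)\le1-\frac{3w}{q^2}+\e\sum_{i\ge0}(i+3)\,2^{-i}\Big(\frac32\Big)^{i+2}.
\]
The series converges, so $\mu(p)<1$ for $\e<c\delta/d^2$ with a small absolute constant $c$.
\end{proof}

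Planting a small graph in a nearly Ramanujan graph is a known technique; see \cite{kahale,mm,aw}. We include the spectral estimate, which uses the standard IMS localization formula.

\begin{proof}[Proof of Lemma \ref{lem:plant}]
Let $N$ be even, and put $R=\lfloor\frac1{20}\log_dN\rfloor$. By Friedman's theorem \cite{friedman}, a random $d$-regular graph on $N$ vertices is w.h.p.\ an $(N,d,2\sqrt q+o(1))$ graph. Its expected number of cycles of length at most $4R$ is $O(d^{4R})$, so w.h.p.\ there are at most $N^{1/4}$ of them. Fix a graph $G^0$ with both properties. We can greedily choose up to $N^{1/2}$ edges of $G^0$ whose $R$-neighborhoods induce trees and are pairwise disjoint.

Take a gadget whose traps have height $\ell=\lfloor c'\ln N\rfloor$. Choose $c'>0$ so small that the gadget has at most $N^{1/10}$ vertices and its diameter $D$ satisfies $p^{D+1}\ge N^{-1/20}$. Take $\lfloor N^{1/10}\rfloor$ copies of it. The total number of edges missing at their exits is even and at most $dN^{1/5}$. Delete from $G^0$ a set $F$ of half as many edges, chosen as above. Supply the missing edges by joining exits to the ends of the edges of $F$, using each end once. The result is a simple $d$-regular graph $G$ on $n=(1+o(1))N$ vertices.

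\medskip\noindent\emph{The eigenvalues.}
Let $U$ consist of the gadget vertices and the ends of the edges of $F$, and put $\psi(v)=\frac\pi2\min\{\mathrm{dist}(v,U)/R,\,1\}$. For a unit vector $g$ orthogonal to the constants, let $g_1=g\cos\psi$ and $g_2=g\sin\psi$. Then $\|g_1\|^2+\|g_2\|^2=1$, and
\[
\langle g,Ag\rangle-\langle g_1,Ag_1\rangle-\langle g_2,Ag_2\rangle
=\sum_{v,v'}A_{vv'}g(v)g(v')\big(1-\cos(\psi(v)-\psi(v'))\big)=O(d/R^2).
\]
The support of $g_1$ induces a subgraph of a disjoint union of completions. By (T1) and the Perron--Frobenius theorem, $|\langle g_1,Ag_1\rangle|\le\lambda_1\|g_1\|^2$.

The function $g_2$ vanishes on $U$, so its quadratic form is the same in $G$ and in $G^0$. It differs from $g$ on only $o(N)$ vertices, so $\sum_vg_2(v)=o(\sqrt N)$. By \eqref{eq:mix} applied to $G^0$, we get $|\langle g_2,Ag_2\rangle|\le2\sqrt q\,\|g_2\|^2+o(1)$. Hence $|\langle g,Ag\rangle|\le\max\{\lambda_1,2\sqrt q\}+o(1)$, and $G$ is an $(n,d,\lambda)$ graph for large $N$.

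\medskip\noindent\emph{A set with one boundary edge.}
In each gadget, call the roots $o$ and $o'$. Fix a path of length at most $D+1$ that goes from $o$ through $o'$ to an exit of the trap of $o'$, and from there to a vertex $z$ of $G^0$. Consider the following events.
\begin{enumerate}
\item The cluster $X$ of $o$ in its own trap has at least $(qp)^\ell/2$ vertices and contains no exit.
\item The fixed path is open.
\item The cluster of $z$ in the $q$-ary tree of depth $R$ rooted at $z$ in $G^0-F$ has at least $\ln^2N$ vertices.
\end{enumerate}
By the Paley--Zygmund inequality, any generation of a supercritical $\mathrm{Bin}(q,p)$ branching process has at least half its expected size with probability bounded away from $0$. Together with (T2), this shows that the first and third events have probability $\Omega(1)$. The second has probability at least $N^{-1/20}$. All these events, over all gadgets, depend on disjoint sets of edges. So w.h.p.\ all three occur in some gadget. There $|X|\ge n^{\Omega(1)}$, the only open edge leaving $X$ is $oo'$, and $X$ is connected to $z$.

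It remains to show that $z\in L_1$ and that $L_1$ has linear size. Percolate $F$ independently, to obtain $G^0_p$. Theorem \ref{thm:main} applies to $G^0$, since $p>1/q$. Let $L^0$ be the giant component of $G^0_p$, and let $Q$ be any component of $G^0_p-F$ with at least $\ln^2N$ vertices. Then $Q\subset L^0$, and all edges of $G^0_p$ leaving $Q$ belong to $F$.

Each edge of $F$ that meets $Q$ has at least $R$ vertices of $Q$ in its $R$-neighborhood. So there are at most $|Q|/R=o(|Q|)$ such edges. Theorem \ref{thm:main}(ii) forces $|Q|>|L^0|/2$. Thus $Q$ is unique, has linear size, and contains $z$. Any component of $G_p$ not containing $Q$ consists of gadget vertices and at most $2|F|$ components of $G^0_p-F$, each of size less than $\ln^2N$. It therefore has $o(n)$ vertices. Hence $X\cup Q\subset L_1$, and $c_E(L_1)\le1/|X|$.
\end{proof}

\section{Open problems}

For Ramanujan graphs we have found both the exact range of $p$ and the order of the expansion. Two finer questions remain.

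\begin{enumerate}
\item The bounds in Corollary \ref{cor:ram} differ by a constant factor. Is $c_E(L_1)=(I+o(1))/\ln n$ for all Ramanujan graphs, at least when $p$ is close to $\frac1{d-1}$?

\item We do not know the exact value of $p_*(d,\lambda)$ for any fixed $d$ and $\lambda>2\sqrt{d-1}$. Does the constant $2$ in Theorem \ref{thm:window}(c) persist when $d\to\infty$ and $\delta$ stays bounded? What is the order of $p_*-\frac1{d-1}$ when $d-\lambda=o(d)$?
\end{enumerate}

\end{document}
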